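# A short proof of the tail asymptotics for generalized Jackson networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of Miyazawa's logarithmic tail asymptotics for the stationary queue lengths of a generalized Jackson network. The upper bounds come from one drift inequality, and the lower bounds from one tilted law of large numbers. For two stations, the decay rates are obtained without the uniform bound on residual moment generating functions, as Miyazawa conjectured. Some statements in the original paper need correction. We give counterexamples to those and prove corrected versions.

## 1. Results

### The model

There are $d\ge2$ single-server stations, with independent renewal arrival streams, i.i.d. service times and routing matrix $P=(p_{il})$. The exit probabilities are $p_{i0}$. The routing, including the outside node $0$, is irreducible. With arrival rates $\lambda$ and service rates $\mu$, we assume $\alpha:=\lambda(I-P)^{-1}<\mu$. Vector inequalities are coordinatewise.

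We treat servers and arrival streams alike as *clocks*, indexed by $j$. The server at station $i$ is clock $i$, and it runs only while the queue length $L_i$ is positive. Arrival clocks always run.

When the residual time $R_j$ reaches zero, clock $j$ *rings* and draws an independent jump $\xi_j$ and lifetime $T_j>0$. The jump is added to $L$, and $R_j$ is reset to $T_j$. An arrival at station $i$ has jump $e_i$. Server $i$ has jump $e_l-e_i$ with probability $p_{il}$, where $e_0=0$. Simultaneous rings are allowed. The Markov process $X=(L,R)$ is taken in any stationary distribution.

As in [1], each $\mathbb Ee^{rT_j}$ is finite for some $r>0$ and tends to infinity at the right end of its domain. So the equations

$$\mathbb E\exp\big(\theta\cdot\xi_j-\gamma_j(\theta)T_j\big)=1,\qquad \gamma=\sum_j\gamma_j \tag{1}$$

define real-analytic functions on $\mathbb R^d$ that vanish at $0$. Each $\gamma_j$ is an increasing function of $\mathbb Ee^{\theta\cdot\xi_j}$. It is convex, because its epigraph is $\{(\theta,r):\mathbb Ee^{\theta\cdot\xi_j-rT_j}\le1\}$. Differentiation gives

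$$\nabla\gamma(0)=(\alpha-\mu)(I-P). \tag{2}$$

For a set $A$ of stations, put

$$\Gamma=\{\gamma<0\},\qquad \Gamma_A=\{\theta\in\Gamma:\gamma_i(\theta)>0\text{ for all stations }i\notin A\},\qquad\Gamma_k=\Gamma_{\{k\}},$$

$$\varphi(\theta)=\mathbb Ee^{\theta\cdot L},\qquad \varphi_i(\theta)=\mathbb E[e^{\theta\cdot L};L_i=0].$$

Write $S^\downarrow=\{\theta:\theta<\theta'\text{ for some }\theta'\in S\}$. By (2), $\Gamma$ contains the positive vector $\varepsilon(I-P)^{-1}\mathbf 1$ for small $\varepsilon>0$.

Some results of [1] also assume:

**(A1)** $\sup_t\mathbb E[e^{r(T_j-t)}\mid T_j>t]<\infty$ for every $j$ and every $r>0$ with $\mathbb Ee^{rT_j}<\infty$.

Below, $c\ge0$ is a unit vector and $B\subset\mathbb R_+^d$ is compact.

**Theorem 1 (any $d$).**

(a) *Let $\theta\in\Gamma_A$ and $\varphi_i(\theta)<\infty$ for all $i\in A$. Assume either (A1), or that $A=\{k\}$ and the coordinates $\theta_i$, $i\ne k$, are all $\ge0$ or all $\le0$. Then $\varphi(\theta)<\infty$. Hence, by Markov's inequality,*

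$$\limsup_{x\to\infty}\tfrac1x\log\mathbb P(L\in xc+B)\le-\theta\cdot c,\qquad \limsup_{x\to\infty}\tfrac1x\log\mathbb P(c\cdot L>x)\le-u\quad\text{if }uc\le\theta .$$

(b) *If $u>0$, $\gamma(uc)=0$ and $\nabla\gamma(uc)\ge0$, then $u=\sup\{s:sc\in\Gamma\}$ and*

$$\liminf_{x\to\infty}\tfrac1x\log\mathbb P(c\cdot L>x)\ge-u .$$

For $d=2$ and $a\in[0,\infty]$, define (with $\sup\emptyset=0$)

$$F_k(a)=\sup\{\theta_k\ge0:\theta\in\Gamma_k,\ \theta_{3-k}\le a\},\qquad \tau_k=F_k(\infty),$$

$$\delta=\big(F_1(\tau_2),F_2(\tau_1)\big),\qquad D=\{\theta\in\Gamma^\downarrow:\theta<\delta\}.$$

Infinite values are allowed. Lemma 4 shows that $\delta$ is the unique solution of $\delta_1=F_1(\delta_2)$, $\delta_2=F_2(\delta_1)$, which is its definition in [1].

**Theorem 2 ($d=2$, without (A1)).**

(a) *$\varphi$ is finite on $D$. Hence*
$$\limsup_{x\to\infty}\tfrac1x\log\mathbb P(L\in xc+B)\le-\sup_{\theta\in D}\theta\cdot c.$$

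(b) *For every $c$,*
$$\lim_{x\to\infty}\tfrac1x\log\mathbb P(c\cdot L>x)=-\sup\{u:uc\in D\}.$$

(c) *We have*
$$\lim_{x\to\infty}\tfrac1x\log\mathbb P(L\in xe_k+B)=-\delta_k=-\sup_{\theta\in D}\theta_k$$
*in each of the following cases.*

- (i) *$\partial_{3-k}\gamma<0$ somewhere, and $B$ contains a sufficiently long segment of the $k$-th axis.*
- (ii) *All lifetimes have unbounded support (for example, they are of phase type), $B$ is arbitrary, and $x$ runs through values for which $xe_k+B$ contains a lattice point.*

The condition on $\gamma$ in (i) holds when $\Gamma$ is bounded, which [1] takes for granted. It can fail only if $p_{k,3-k}=1$ and $T_k$ is bounded.

### Previous work and what is new

Miyazawa [2] obtained Theorem 2(b) for phase-type distributions by matrix-analytic methods. Theorems 1 and 2 give the main results of [1], namely its Theorems 2.1 and 2.2 and Corollary 2.1. The proof there uses a cycle formula, Palm calculus, occupation-time estimates, a stability analysis of the tilted network through nonlinear traffic equations, and a fixed-point algorithm from an earlier paper.

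Puhalskii [3] proved a large deviation principle for the stationary distribution, and in [4] computed its rate function for two stations. That route does not use (A1). As stated in [4], it requires unbounded spread-out interarrival times and distribution functions with positive derivative at zero. It rests on a sample-path large deviation principle and on exponential tightness [5], and it gives no lower bounds for sets of bounded size.

The contributions here are the following.

1. The proof uses none of this machinery. Its outside ingredients are the law of large numbers, the one-dimensional reflection formula and elementary convexity.
2. Assumption (A1) is removed from [1, Corollary 2.1(b)], with nothing in its place.
3. The fixed point $\delta$ is given in closed form.

The lower bound in Theorem 2(c) is stated in [1] for every network and every compact $B$. That statement is false: in one example it fails for all $B$. This is why (c) has hypotheses. I do not determine exactly which sets $B$ work when some lifetime is bounded. Section 6 matches our statements with the printed ones and gives the counterexamples.

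Several ideas are borrowed. The test function and its truncation come from [1, 6]. Stationary inequalities are used to enlarge a convergence domain in [7, 8]. Lemma 2 is the Harrison–Reiman argument [9]. The paths in Section 4 are familiar from [4, 10].

## 2. The upper bound

Let $\gamma_j^-=\max(-\gamma_j,0)$ and

$$W_\theta=\exp\Big(\theta\cdot L+\sum_j\gamma_j^-(\theta)R_j\Big)\ge e^{\theta\cdot L}.$$

**Lemma 1.** *If $\theta\in\Gamma$, there is a finite $C$ such that*

$$\mathbb EW_\theta\le C\sum_{\text{stations }i:\ \gamma_i(\theta)<0}\mathbb E[W_\theta;L_i=0].$$

*Proof.* If $\gamma_j(\theta)\le0$, put $r_j=\gamma_j(\theta)$ and $v_j=\infty$. For the other clocks, take $r_j$ slightly larger than $\gamma_j(\theta)$, keeping $r:=\sum_jr_j<0$. Then take $v_j$ finite but large. In this way every clock satisfies

$$\mathbb E\exp\big(\theta\cdot\xi_j-r_j(T_j\wedge v_j)\big)\le1 .$$

The function $f=\exp\big(\theta\cdot L-\sum_jr_j(R_j\wedge v_j)\big)$ lies between two positive multiples of $W_\theta$. Between rings,

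$$\frac{df}{dt}\le\Big(r+\sum_{i:\,r_i<0}|r_i|\,1\{L_i=0\}\Big)f .$$

At a ring, $f$ is multiplied by independent factors of mean at most $1$, one for each ringing clock. By Jensen's inequality, each jump of the bounded process $f\wedge N$ has nonpositive conditional mean.

The number of rings in $[0,1]$ is integrable, and $\mathbb E(f\wedge N)$ is the same at times $0$ and $1$. Therefore

$$0\le r\,\mathbb E[f;f<N]+\sum_{i:\,r_i<0}|r_i|\,\mathbb E[f;L_i=0].$$

Let $N\to\infty$. ∎

To remove the residual times, extend the stationary process to all real times. Let $\mathcal G$ be generated by the queue lengths and ring times up to time $0$. The *age* of a clock is the time it has run since its last ring.

**(F)** *Given $\mathcal G$, the residual times are independent. If clock $j$ has age $t$, then $R_j$ has the law of $T_j-t$ given $T_j>t$.*

Indeed, on the event that every clock rings in $(-s,0]$, the current lifetimes are independent draws of which $\mathcal G$ reveals only that they exceed the ages. By irreducibility, the probability of this event tends to $1$ as $s\to\infty$.

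An idle server has age $0$, so

$$\mathbb E[W_\theta;L_k=0]=\mathbb Ee^{\gamma_k^-T_k}\;\mathbb E\Big[\exp\Big(\theta\cdot L+\sum_{j\ne k}\gamma_j^-R_j\Big);L_k=0\Big]. \tag{3}$$

Every $\mathbb Ee^{\gamma_j^-T_j}$ is finite by (1).

**Proof of Theorem 1(a).** We prove the stronger conclusion $\mathbb EW_\theta<\infty$. By Lemma 1, it suffices to bound $\mathbb E[W_\theta;L_i=0]$ for $i\in A$. Under (A1), fact (F) bounds it by a constant times $\varphi_i(\theta)$.

Now let $A=\{k\}$. Only arrival clocks at stations with $\theta_i<0$ contribute to the sum in (3).

Suppose $\theta_i\ge0$ for all $i\neq k$. Then also $\theta_k\ge0$: otherwise a station $i\ne k$ with maximal $\theta_i$ would have $\theta\cdot\xi_i\le0$, contradicting $\gamma_i(\theta)>0$. So the last factor in (3) equals $\varphi_k(\theta)$.

Suppose $\theta_i\le0$ for all $i\ne k$. Then that factor is at most $\mathbb E\prod e^{\gamma_j^-R_j}$, with the product over arrival clocks. For a renewal process started at a ring, the mean number of rings in any unit interval is at most some constant $m$. Summing over the possible last rings gives

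$$\sup_t\mathbb Ee^{rR(t)}\le m\,\mathbb Ee^{rT}\sum_{h\ge0}e^{-rh}\qquad(r>0).$$

Given $X(-s)$, the arrival clocks are independent. On the event that their residual times at $-s$ are all at most $s$, the conditional mean of the product is therefore bounded by a constant. Letting $s\to\infty$ shows that its mean is finite. ∎

## 3. The lower bound

Fix $\theta$. Tilt the law of each pair $(\xi_j,T_j)$ by the density in (1), and mark tilted quantities with a tilde. Differentiating (1) gives

$$\nabla\gamma_j(\theta)=\tilde{\mathbb E}\xi_j/\tilde{\mathbb E}T_j .$$

In particular, $\nabla\gamma_i(\theta)=-\tilde\mu_i(e_i-\sum_l\tilde p_{il}e_l)$ for a server. Tilting preserves the set of possible routes, so $\tilde P$ has spectral radius less than $1$.

Let $S_j(u)$ be the sum of the jumps of clock $j$ in its first $u$ units of running time. Let $Y_j(t)$ be its idle time in $[0,t]$, which is zero for arrival clocks. Then

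$$L(t)=L(0)+\sum_jS_j(t-Y_j(t)).$$

A *$\theta$-path* is a continuous pair $(z,y)$ with

$$z(t)=z(0)+t\nabla\gamma(\theta)-\sum_{i=1}^dy_i(t)\nabla\gamma_i(\theta)\ge0,$$

where $y_i$ starts at $0$, is nondecreasing, and increases only when $z_i=0$.

**Lemma 2.** *Let $(z,y)$ be a $\theta$-path on $[0,H]$. Suppose that $|L(0)-z(0)|\le\Delta$ and $|S_j(u)-u\nabla\gamma_j(\theta)|\le\Delta$ for all $j$ and $u\le H$. Then $|L-z|+|Y-y|\le C\Delta$ on $[0,H]$, where $C$ depends only on $\theta$ and the network.*

*Proof.* Put $U_i=\tilde\mu_iY_i$. Then $L=V+(I-\tilde P^{\mathsf T})U$, where $V(t)=z(0)+t\nabla\gamma(\theta)+O(\Delta)$. The one-dimensional reflection formula gives

$$U_i(t)=\sup_{s\le t}\big((\tilde P^{\mathsf T}U)_i(s)-V_i(s)\big)^+,$$

and the same formula holds for the $\theta$-path. Hence the numbers $q_i=\sup_{[0,H]}|U_i-\tilde\mu_iy_i|$ satisfy $q\le\tilde P^{\mathsf T}q+O(\Delta)\mathbf 1$. Since $(I-\tilde P^{\mathsf T})^{-1}\ge0$, we get $q=O(\Delta)$. The bound on $L-z$ follows. ∎

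For $v\ge0$ define, with $n$ real,

$$J(v)=\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}-\tfrac1n\log\mathbb P\big(|L-nv|+|R|\le\varepsilon n\big).$$

Directly from the definition, $J$ is positively homogeneous and lower semicontinuous, $J(0)=0$, and

$$\liminf_{x\to\infty}\tfrac1x\log\mathbb P(c\cdot L>x)\ge-\frac{J(v)}{c\cdot v}\qquad\text{if }c\cdot v>0. \tag{4}$$

**Lemma 3.** *For every $\theta$-path on $[0,1]$,*

$$J(z(1))\le J(z(0))+\theta\cdot(z(1)-z(0))-\gamma(\theta)+\sum_i\gamma_i(\theta)y_i(1).$$

*Proof.* Start from any state with $|L-nz(0)|+|R|\le\varepsilon n$, and run the tilted network for time $n$. Consider the event that all lifetimes drawn are at most $\varepsilon n$ and Lemma 2 applies to $(nz(\cdot/n),ny(\cdot/n))$ with $\Delta=O(\varepsilon n)$. By the strong law of large numbers, this event has tilted probability at least $1/2$ for large $n$, uniformly in the starting state. It implies

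$$|L(n)-nz(1)|+|Y(n)-ny(1)|+|R(n)|\le C\varepsilon n. \tag{5}$$

The event that given numbers of pairs are drawn by time $n$, and the trajectory on that event, depend only on those pairs. So the likelihood ratio up to time $n$ is the product of the densities of the pairs drawn:

$$\log\frac{d\tilde{\mathbb P}}{d\mathbb P}=\theta\cdot(L(n)-L(0))-\sum_j\gamma_j(\theta)\big(n-Y_j(n)+R_j(n)-R_j(0)\big).$$

On (5) this equals $n(\sigma+O(\varepsilon))$, where $\sigma$ is the quantity added to $J(z(0))$ in the statement. Thus (5) has original probability at least $\frac12e^{-n(\sigma+O(\varepsilon))}$. Integrate over the starting state, use stationarity, and let $n\to\infty$ and then $\varepsilon\downarrow0$. ∎

**Proof of Theorem 1(b).** Let $\theta=uc$ and $v=\nabla\gamma(\theta)\ge0$. Lemma 3 with $z(t)=tv$ and $y=0$ gives $J(v)\le u\,c\cdot v$.

Take a positive $\eta\in\Gamma$. Convexity gives $v\cdot(\theta-\eta)\ge-\gamma(\eta)>0$, so $c\cdot v>0$. Now (4) gives the bound. Also, the convex function $s\mapsto\gamma(sc)$ crosses zero at $u$ with positive slope, so $u=\sup\{s:sc\in\Gamma\}$. ∎

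## 4. Two stations

Every statement in this section also holds with the stations interchanged.

### Geometry

We have $\partial_2\gamma_2<0$, and $\gamma_2(\theta)>0$ exactly when $\theta_2<g(\theta_1)$, where

$$g(s)=\log\frac{p_{21}e^s+p_{20}}{p_{21}+p_{20}}.$$

Note that $0\le g(s)\le s$ for $s\ge0$. Every $\gamma_j$ other than $\gamma_2$ is nondecreasing in $\theta_2$. So $\bar\gamma:=\gamma-\gamma_2$ is convex and nondecreasing in $\theta_2$, and it is negative on $\Gamma_1$. By (2),

$$\frac d{ds}\gamma(s,g(s))\Big|_{s=0}=(\alpha_1-\mu_1)\frac{\det(I-P)}{1-p_{22}}<0, \tag{6}$$

so $\tau_1>0$. As $\Gamma_k$ is open, "$\le a$" may be replaced by "$<a$" in the definition of $F_k$.

**Lemma 4.**

(a) *If $0<s<\tau_1$, then $\Gamma_1$ contains a point with first coordinate $s$.*

(b) *If $a\in[0,\infty]^2$ satisfies $a_1\ge F_1(a_2)$ and $a_2\ge F_2(a_1)$, then $a\ge\delta$.*

(c) *$\delta$ is positive and is the unique solution of $\delta_1=F_1(\delta_2)$, $\delta_2=F_2(\delta_1)$. If $\tau_1\le\tau_2$, then $\delta_1=\tau_1$.*

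*Proof.* (a) Take a point of $\Gamma_1$ with first coordinate above $s$, and scale it towards $0$ to a point $(s,t)$. By convexity, $\gamma$ and $\bar\gamma$ are negative there. If $t<g(s)$, we are done. Otherwise $\gamma(s,g(s))=\bar\gamma(s,g(s))<0$, and the points just below $(s,g(s))$ lie in $\Gamma_1$.

Since $g(s)\le s$ and $\Gamma_1$ is open, it follows that

$$F_1(s)>s\quad(0<s<\tau_1),\qquad F_1(s)\ge\min(s,\tau_1)\quad(0\le s\le\infty). \tag{7}$$

(b) By (6), some $\partial_k\gamma(0)$ is negative. Then $\varepsilon e_k-\varepsilon^2e_{3-k}\in\Gamma_k$ for small $\varepsilon>0$, so $a_k>0$. By (7), both coordinates of $a$ are positive. Say $a_1\le a_2$. Then $a_1\ge F_1(a_1)$, and (7) forces $a_1\ge\tau_1\ge\delta_1$. Hence $a_2\ge F_2(\tau_1)=\delta_2$.

(c) Say $\tau_1\le\tau_2$. By (7), $\delta_1=\tau_1$ and $\delta_2=F_2(\delta_1)\ge\tau_1$, so $F_1(\delta_2)=\delta_1$. Any solution $a$ satisfies $a\le\tau$, and hence $a\le\delta$. Part (b) gives equality. ∎

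By (c) and openness,

$$\text{for each }s<\delta_k\text{ there is }\eta\in\Gamma_k\text{ with }\eta_k>s\text{ and }\eta<\delta. \tag{8}$$

In particular, $\sup_{\theta\in D}\theta_k=\delta_k$.

### Proof of Theorem 2(a)

*Step 1: points of $\Gamma_1\cup\Gamma_2$.* Let $a_k=\sup\{s:\mathbb E[e^{sL_k};L_{3-k}=0]<\infty\}\ge0$. The sign condition in Theorem 1(a) is automatic when $d=2$. So if $\theta\in\Gamma_k$ and $\theta_{3-k}<a_{3-k}$, its proof gives $\mathbb EW_\theta<\infty$, and hence $\theta_k\le a_k$. Lemma 4(b) yields $a\ge\delta$. Thus $\mathbb EW_\theta<\infty$ for all $\theta\in\Gamma_1\cup\Gamma_2$ with $\theta<\delta$.

*Step 2: the other points $\theta<\delta$ of $\Gamma$.* Here $\gamma_1(\theta),\gamma_2(\theta)\le0$, which means $(I-P)(e^{\theta_1}-1,e^{\theta_2}-1)^{\mathsf T}\ge0$. So $\theta\ge0$, and the arrival clocks do not appear in $W_\theta$. By Lemma 1, (3) and symmetry, $\mathbb EW_\theta<\infty$ will follow from

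$$\mathbb E\big[\exp(\theta_1L_1+\gamma_1^-(\theta)R_1);L_2=0\big]<\infty .$$

If $\theta_1=0$, then $\gamma_1^-(\theta)=0$ and this is trivial. Otherwise Lemma 4(a) gives $\eta\in\Gamma_1$ with $\eta_1=\theta_1$. Then $\eta_2<g(\theta_1)\le\theta_2$, so $\eta<\delta$ and $\gamma_1^-(\eta)\ge\gamma_1^-(\theta)$. On $\{L_2=0\}$ the integrand is therefore at most $W_\eta$, which is integrable by Step 1.

*Step 3: all of $D$.* Let $\theta\in D$, and consider the five convex sets

$$\Gamma,\qquad\{\eta_1>\theta_1\},\qquad\{\eta_2>\theta_2\},\qquad\{\eta_1<\delta_1\},\qquad\{\eta_2<\delta_2\}.$$

The first three meet because $\theta\in\Gamma^\downarrow$. The last four meet because $\theta<\delta$. Every other triple meets by (8).

Helly's theorem says that finitely many convex sets in the plane have a common point if every three do. For a common point $\eta$, Steps 1 and 2 give $\varphi(\theta)\le\varphi(\eta)<\infty$. ∎

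### The cost of reaching an axis

Define analytic functions

$$b=\partial_2\gamma/\partial_2\gamma_2,\qquad w=\partial_1\gamma-b\,\partial_1\gamma_2,\qquad\text{so that}\qquad\nabla\gamma-b\nabla\gamma_2=we_1 .$$

If $\partial_2\gamma(\theta)\le0$, then $0\le b(\theta)\le1$. In that case a $\theta$-path can slide along the first axis with $\dot z=we_1$ and $\dot y=(0,b)$.

**Lemma 5.** $J(e_1)\le\delta_1$.

*Proof.* We first show that $J(e_1)\le\tau_1$. Let $s>\tau_1$, so that $\gamma(s,t)\ge0$ for all $t\le g(s)$. Fix $\eta\in\Gamma_1$, and note that $\eta_1<s$.

*Case 1: $\partial_2\gamma\le0$ at $\theta=(s,g(s))$.* Fix $b=b(\theta)$ and $w=w(\theta)$. The convex function $(1-b)\gamma+b\bar\gamma$ is negative at $\eta$ and nonnegative at $\theta$, where its gradient is $we_1$. So $w>0$. Since $\gamma_2(\theta)=0$, Lemma 3 for the sliding path from $0$ gives $J(we_1)\le sw$.

*Case 2: $\partial_2\gamma(s,g(s))>0$.* The function $\gamma(s,\cdot)$ is bounded below on $(-\infty,g(s)]$. So for each small $\varepsilon>0$ there is $\theta=(s,t)$ with $t\le g(s)$ and $\nabla\gamma(\theta)=(v_1,\varepsilon)$. By convexity,

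$$v_1(s-\eta_1)+\varepsilon(g(s)-\eta_2)\ge-\gamma(\eta)>0,$$

so $v_1$ stays above a positive constant as $\varepsilon\downarrow0$. Lemma 3 for the straight path from $0$ gives $J(v_1,\varepsilon)\le sv_1+g(s)\varepsilon$. Divide by $v_1$ and use lower semicontinuity.

In both cases $J(e_1)\le s$. Hence $J(e_1)\le\tau_1$, and likewise $J(e_2)\le\tau_2$.

It remains to treat $\delta_1<\tau_1$. By Lemma 4(c), we then have $\delta_2=\tau_2<\infty$, so $J(e_2)\le\delta_2$. Let $\delta_1<s<\tau_1$. The line $\theta_1=s$ meets $\Gamma_1$, and it does so only above height $\delta_2$. The lower endpoint $\theta$ of this intersection satisfies

$$\gamma(\theta)=0,\qquad\theta_2\ge\delta_2>0,\qquad v_2<0,\quad\text{where }v=\nabla\gamma(\theta).$$

Convexity gives $\theta\cdot v\ge\gamma(\theta)-\gamma(0)=0$, so $v_1>0$. Lemma 3 for the straight path from $|v_2|e_2$ to $v_1e_1$ gives

$$v_1J(e_1)\le|v_2|\delta_2+sv_1-\theta_2|v_2|\le sv_1 .$$

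Let $s\downarrow\delta_1$. ∎

### Proof of Theorem 2(b)

Let $u=\sup\{s:sc\in D\}>0$. The upper bound follows from (a). For the lower bound we may assume $u<\infty$. Put $\theta=uc$, so that $\theta\le\delta$ and $\theta\notin D$.

If $\theta_k=\delta_k$ for some $k$, apply (4) with $v=e_k$, together with Lemma 5.

Otherwise $\theta<\delta$, so $\Gamma$ misses the quadrant $\{\eta>\theta\}$. Separation gives a nonzero $v\ge0$ with $v\cdot\eta\le v\cdot\theta$ for all $\eta\in\Gamma$. By (8), both coordinates of $v$ are positive. Points of $\Gamma$ that dominate $sc$ must therefore converge to $\theta$ as $s\uparrow u$. Thus $\gamma(\theta)=0$, and $\nabla\gamma(\theta)$ is a positive multiple of $v$. Apply Theorem 1(b). ∎

## 5. Bounded sets: proof of Theorem 2(c)

Take $k=1$. The upper bound is in (a), so we may assume $\delta_1<\infty$. Lemma 5 brings $L$ within $\varepsilon n$ of $ne_1$ at the correct cost. We show that the remaining distance can be covered cheaply.

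**The condition on $\gamma$.** Suppose that $p_{12}<1$ or $T_1$ is unbounded, and let $\theta=(0,-t)$ with $t\to\infty$. By (1),
$$\mathbb Ee^{|\gamma_1|T_1}\le\min\big(e^t,(1-p_{12})^{-1}\big),$$
so $\gamma_1=o(t)$. For the other clocks, Jensen's inequality gives $\gamma_j\ge(\log\mathbb Ee^{\theta\cdot\xi_j})/\mathbb ET_j$. Hence $\gamma(0,-t)\ge(\mu_2-\lambda_2)t-o(t)\to\infty$. In particular, $\partial_2\gamma<0$ somewhere in case (ii) as well.

The derivative in (6) equals $w(0)$, so the analytic function $w$ is nonzero on a dense set. Fix $\theta$ with $\partial_2\gamma(\theta)<0$ and $w=w(\theta)\ne0$. Then $b=b(\theta)>0$. The constants in the next two steps depend only on $\theta$ and the network.

**Steering.** Call a draw of clock $j$ *steered* if both of the following hold.

- Its jump is a possible value whose count so far is at most its tilted expected count.
- Its lifetime is at most $\tilde{\mathbb E}T_j$ if the sum of the lifetimes drawn so far exceeds its tilted expectation, and lies in $[\tilde{\mathbb E}T_j,K_1]$ otherwise.

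For a large fixed $K_1$, each draw is steered with original conditional probability at least some $p>0$.

Along steered draws, the sum of the lifetimes stays within $K_1$ of its tilted expectation. The excesses of the jump counts over their expectations are at most $1$ and sum to $0$, so they are bounded too. Consequently:

- all draws in $[0,H]$ are steered with probability at least $e^{-CH}$, for $H\ge1$;
- under steering, Lemma 2 applies with $\Delta=O(1)$ from any time by which every clock has rung.

**Case (i).** Take $\kappa>0$ with $\kappa|w|<1/2$, and then $\varepsilon>0$ much smaller than $\kappa$. Let $n$ be large. Start from the event

$$G_n=\big\{|L-n(1-\kappa w)e_1|+|R|\le\varepsilon n\big\}$$

and steer all draws in $[0,2\kappa n]$.

During $[0,3\varepsilon n]$, the queue lengths move by $O(\varepsilon n)$, so station 1 stays busy. Clock 1 and the arrival clocks ring by time $\varepsilon n$. By irreducibility and steering, one of them feeds station 2 within a further time $O(1)$. So clock 2 also rings by time $3\varepsilon n$.

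From then on, all ages are at most $K_1$. Moreover, $L$ and the increments of $Y$ stay within a constant of the $\theta$-path started at $L(3\varepsilon n)$. That path reaches the first axis in time $O(\varepsilon n)$. It then slides with velocity $we_1$ and passes $ne_1$ at time $\kappa n+O(\varepsilon n)$.

During the slide, $y_2$ grows at rate $b>0$. In a sufficiently long fixed window around the passage time, station 2 is therefore idle for at least one unit of time. So there is a constant $K$, independent of $\kappa$ and $\varepsilon$, such that the process spends at least one unit of time in

$$E_n=\{L_2=0,\ |L_1-n|\le K,\ \text{all ages}\le K\}.$$

By stationarity, $2\kappa n\,\mathbb P(E_n)\ge e^{-2C\kappa n}\,\mathbb P(G_n)$. Apply Lemma 5 and let $\kappa\downarrow0$ to get

$$\liminf_{n\to\infty}\tfrac1n\log\mathbb P(E_n)\ge-\delta_1. \tag{9}$$

This proves (i) whenever $B$ contains an axis segment of length $2K$.

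**Case (ii).** Let $z'$ be a lattice point of $ne_1+B$, and let $z$ be a possible value of $L$ on $E_n$. By irreducibility, some sequence of $m$ rings and jumps leads from $z$ to $z'$ without using an idle server. Such a sequence remains valid when customers are added to station 1. So we may take $m\le M$, with $M$ independent of $n$.

Since the lifetimes are unbounded, we can successively choose intervals $[s_h,t_h]$, for $h\le M+1$, that have positive probability for every $T_j$ and satisfy
$$s_h>K+t_1+\dots+t_{h-1}.$$

Require the prescribed jumps. Require the lifetime ending at the $h$-th prescribed ring to lie in $[s_h,t_h]$. Require each lifetime still pending after the $m$ rings to lie in $[s_{m+1},t_{m+1}]$. By (F), on $E_n$ these requirements have conditional probability at least some $p'>0$, independent of $n$.

By induction, exactly the first $h$ prescribed rings have occurred by time $t_1+\dots+t_h$. Stationarity gives $\mathbb P(L=z')\ge p'\,\mathbb P(E_n,\,L=z)$. There are at most $2K+1$ values of $z$, so (9) completes the proof. ∎

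## 6. Comparison with the statements printed in [1]

In this section, Theorems 2.1 and 2.2 and Corollary 2.1 refer to [1]. Corollary 2.1 corresponds to our Theorem 2.

**Theorem 2.1.** Its three bounds, with rates $r_*(e_k)$, $r_A(c)$ and $m_A(c)$, follow by optimizing over $\theta$ in Theorem 1(a).

The printed definition of $m_A(c)$ leaves $\theta$ unspecified in the condition $\varphi_i(\theta)<\infty$. We take it to be the point of $\Gamma_A$ that dominates $uc$. The other reading, $\theta=uc$, makes the bound false.

To see this, take the exponential tandem network with $\lambda_1=1$, $\mu_1=2$ and $\mu_2=4$. It has $\mathbb P(L_2\ge n)=4^{-n}$. At $\theta^*=(\log3,\log4)$ we have $\gamma=-1/3$ and $\gamma_1>0$. So $ue_2\in\Gamma_2^\downarrow$ for some $u>\log4$, while $\varphi_2(ue_2)\le1$.

**Theorem 2.2(b).** This is Theorem 1(b), whose hypothesis $\nabla\gamma(uc)\ge0$ is the one used in the proof in [1]. The printed hypothesis $uc\in\Gamma^\downarrow\cap\partial\Gamma$ should read $uc\in\partial(\Gamma^\downarrow)\cap\partial\Gamma$. In the example above, $(0,\log2)$ satisfies the printed hypothesis, but the decay rate of $L_2$ is $\log4$.

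**Theorem 2.2(c).** This is superseded by the exact limit in Theorem 2(b). Explicitly, its hypothesis for $k=1$ gives $u_0c\in\overline{\Gamma_1}$ for some $u_0>0$. We check that every $\theta=uc\in D$ with $u>0$ is at most some point of $\overline{\Gamma_1}$.

- If $\gamma_2(\theta)<0$, convexity gives $u<u_0$.
- Otherwise take $\eta\in\Gamma_1$ with $\eta_1>\theta_1$. If $\eta_2\ge\theta_2$, use $\eta$. If not, join $\eta$ to a point of $\Gamma$ that dominates $\theta$. The point at height $\theta_2$ on this segment lies to the right of $\theta$ and has $\gamma<0\le\gamma_2$, so it lies in $\overline{\Gamma_1}$.

Hence the decay rate is at most $\sup\{u:uc\in\overline{\Gamma_1^\downarrow}\}$. This is the printed bound, except that the closure is needed when $c=e_1$ and $p_{21}=0$, where the printed supremum is over the empty set.

**Theorem 2.2(a).** By (8) and Theorem 2(a), $r_*(e_k)\ge\delta_k$. So Theorem 2(c) gives this bound in cases (i) and (ii).

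Some restriction on $B$ is necessary, beyond the presence of lattice points. With Poisson input to two deterministic servers in tandem, the second one faster, we have $\delta_1<\infty$ but $L_2\le1$. So $B=[0,K]\times\{2\}$ fails for every $K$.

A restriction on the network is also necessary.

**Proposition.** *There is a network satisfying the standing assumptions of [1] for which $\tau_1<\infty$, so that $r_*(e_1)$ and $\delta_1$ are finite, but*

$$\liminf_{x\to\infty}\tfrac1x\log\mathbb P(L\in xe_1+B)=-\infty\qquad\text{for every compact }B .$$

*Proof.* Let both service times equal $1$, and let $p_{12}=p_{20}=1$. Station 1 has Poisson arrivals of rate $1/4$. Station 2 has interarrival times $T$ with $\mathbb P(T=m!)$ proportional to $e^{-m!}$ for $m\ge3$.

This feedforward network is stable, and $\mathbb Ee^{rT}\uparrow\infty$ as $r\uparrow1$. Since $\gamma(\theta)>\frac14(e^{\theta_1}-1)-\theta_1-1$, we have $\tau_1<\infty$.

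Suppose $L_1\ge x$ and $L_2\le K$, where $K$ is an integer. Let $t$ be the elapsed length of the current busy period of station 1. In that period, station 1 has sent $\lfloor t\rfloor$ customers to station 2, which has served at most $\lfloor t\rfloor+1$. So the period contains at least $x$ Poisson arrivals and at most $K+1$ exogenous arrivals at station 2.

Take $x=\sqrt m\,m!$ and $H=(K+3)\,m!$.

If $t\le H$, the last $H$ units of time contain at least $x$ Poisson arrivals. For large $m$ this has probability at most $(eH/4x)^x$.

If $t>H$, the last $H$ units of time meet an interarrival interval of station 2 that is longer than $m!$, and hence has length at least $(m+1)!$. This has probability at most

$$\frac{\mathbb E[T+H;\,T\ge(m+1)!]}{\mathbb ET}=e^{-(1+o(1))(m+1)!}.$$

As $m\to\infty$, both bounds decay faster than any exponential in $x$. ∎

## References

1. M. Miyazawa, Martingale approach for tail asymptotic problems in the generalized Jackson network, *Probability and Mathematical Statistics* 37, no. 2 (2017). arXiv:1701.06252.
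2. M. Miyazawa, A superharmonic vector for a nonnegative matrix with QBD block structure and its application to a Markov modulated two dimensional reflecting process, *Queueing Systems* 81 (2015), 1–48.
3. A. A. Puhalskii, On large queue lengths in generalised Jackson networks, arXiv:2512.19098 (2025).
4. A. A. Puhalskii, Large deviations, optimal trajectories and conservation of momenta in generalised Jackson networks, arXiv:2611.12283 (2026).
5. A. A. Puhalskii, On tightness and exponential tightness in generalised Jackson networks, arXiv:2511.00873 (2025).
6. A. Braverman, J. G. Dai and M. Miyazawa, Heavy traffic approximation for the stationary distribution of a generalized Jackson network: the BAR approach, arXiv:1510.01249.
7. J. G. Dai and M. Miyazawa, Reflecting Brownian motion in two dimensions: exact asymptotics for the stationary distribution, *Stochastic Systems* 1 (2011), 146–208.
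8. M. Miyazawa, Markov modulated fluid network process: tail asymptotics of the stationary distribution, arXiv:1912.05177.
9. J. M. Harrison and M. I. Reiman, Reflected Brownian motion on an orthant, *Annals of Probability* 9 (1981), 302–308.
10. F. Avram, J. G. Dai and J. J. Hasenbein, Explicit solutions for variational problems in the quadrant, *Queueing Systems* 37 (2001), 259–289.
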